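# Polynomial Diffeomorphisms of C²: Weak Stability and Holomorphic Motions

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

In one complex variable, the stability of a Julia set is decided by its periodic points. If no cycle changes type in a holomorphic family of polynomials, then the Julia set moves holomorphically, and the maps of the family are conjugate on their Julia sets ([MSS], [L]). The proof rests on Hurwitz's Theorem: disjoint holomorphic graphs in $\Delta\times\mathbf C$ have limits which are disjoint or equal.

This fails for graphs in $\Delta\times\mathbf C^2$. Dujardin and Lyubich [DL] call a family of polynomial diffeomorphisms of $\mathbf C^2$ *weakly stable* if no cycle changes type. They show that $J^*$, the closure of the set of saddle points, then moves along a family of holomorphic graphs, but these graphs may cross. If they do not, the family is *$J^*$-stable*, and its members are topologically conjugate on $J^*$. Whether weak stability implies $J^*$-stability is a basic open question of the theory (see [DL], [BD], [B]).

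The closest earlier work is that of Berger and Dujardin [BD], which builds on the geometric ideas introduced by Bedford and Smillie [BS8] in their study of quasi-expansion. Berger and Dujardin exclude crossings at points which are limits of saddles whose local invariant manifolds have uniform size. They also give a version requiring control in one direction only. This covers almost every point for every hyperbolic measure, and it shows that weak stability preserves hyperbolicity. The geometric control produces limiting hypersurfaces, to which Hurwitz's Theorem applies.

In this paper we give an argument which needs no bound on the size, area or folding of the invariant manifolds, and no smallness of the Jacobian. We prove (Theorem 5.3):

*A weakly stable family over the disk is $J^*$-stable in each of the following cases.*

1. *One member of the family has exponential shrinking.*
2. *The Julia set $J$ is totally disconnected for a set of parameters with an accumulation point.*
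3. *The restriction to $J$ is continuum-wise expansive for uncountably many parameters.*

Exponential shrinking, defined in §1, is modeled on one of the equivalent forms of the topological Collet–Eckmann condition [PRS]. In one variable that condition is strictly weaker than semi-hyperbolicity.

These criteria follow from a theorem about arbitrary weakly stable families (Theorem 5.2), which says that one crossing forces a degeneracy in every member of the family. For all but countably many parameters, stable arcs accumulate on nontrivial continua whose entire orbits have arbitrarily small diameter, and so do unstable arcs. At each remaining parameter, there is a formal curve through a point of $J^*$ along which all iterates have bounded jets of every order. We do not exclude these degeneracies, so the unconditional question remains open.

In Section 1 we define the relevant properties of a single map. In Section 2 we recall what is needed from [DL] and [BD], and introduce continua of graphs. In Section 3 we show how a crossing of two graphs spreads to a continuum of graphs. Here a minimum principle replaces Hurwitz's Theorem. In Section 4 we show that the dynamics is equicontinuous on the graphs through a common point, and that infinitely many such graphs produce a bounded formal curve. The main theorems are proved in Section 5.

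## §1. Continua and Formal Curves

Let $f$ be a composition of generalized Hénon maps, of degree $d\ge2$. We let $K^\pm$ be the sets of points with bounded forward/backward orbit, and we set $J^\pm=\partial K^\pm$, $K=K^+\cap K^-$ and $J=J^+\cap J^-$. The Green functions $G^\pm$ vanish exactly on $K^\pm$ and satisfy $G^\pm\circ f=d^{\pm1}G^\pm$. If $p$ is a saddle point, then $W^s(p)\subset J^+$ and $W^u(p)\subset J^-$ are injectively immersed copies of $\mathbf C$. The set $W^s(p)\cap W^u(p)$ of homoclinic points is a dense subset of $J^*$ [BLS].

A *stable arc* of $p$ is the image of a path in $W^s(p)\cong\mathbf C$ which starts at a homoclinic point. A *stable limit continuum* of $p$ is a compact set $C\subset K$, with more than one point, which is a Hausdorff limit of stable arcs of $p$. Such a set is connected, lies in $J^+$, and meets $J^*$.

We say that $f$ is *s-expansive* if there are a saddle $p$ and $\epsilon>0$ such that
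$$\sup_{n\in\mathbf Z}\operatorname{diam}f^nC>\epsilon\tag{1.1}$$
for every stable limit continuum $C$ of $p$. Unstable limit continua and *u-expansive* maps are defined in the same way. Since $f$ is uniformly continuous on $K$, these properties are unchanged when $f$ is replaced by a positive iterate.

Following Kato [K], we say that $f|_J$ is *continuum-wise expansive* if there is $\epsilon>0$ such that (1.1) holds for every continuum $C\subset J$ with more than one point.

**Proposition 1.1.** *If $|\operatorname{Jac}f|\le1$, every stable limit continuum lies in $J$. If $|\operatorname{Jac}f|\ge1$, every unstable limit continuum lies in $J$. In particular, if $f|_J$ is continuum-wise expansive, then $f$ is s-expansive or u-expansive.*

**Proof.** By [FM], the interior of $K^-$ is empty if $|\operatorname{Jac}f|<1$, and equals the interior of $K^+$ if $|\operatorname{Jac}f|=1$. In either case $J^+\cap K\subset J^-$. For the second assertion we use $f^{-1}$. ∎

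The next observation relates these notions to [BS8]. It is not used later.

**Proposition 1.2.** *A quasi-expanding map is u-expansive.*

**Proof.** We may pass to an iterate which fixes a saddle $p$. By [BS8, Theorem 3.8], there are $\epsilon>0$ and $\theta<1$ with the following property: if $x$ is a homoclinic point and $V$ is the component of $W^u(p)\cap B(x,2\epsilon)$ containing $x$, then $\operatorname{diam}f^{-n}V\le\theta^n$ for $n\ge 0$.

Suppose that $C$ is a limit of unstable arcs $A_j$, and that all iterates of $C$ have diameter at most $\epsilon$. For fixed $n$ and large $j$, the arc $f^nA_j$ lies in such a component $V$. Thus $\operatorname{diam}C\le\theta^n$ for every $n$, and $C$ is a point. ∎

A *bounded formal curve* is a nonconstant $\varphi\in\mathbf C[[t]]^2$ with $\varphi(0)\in J^*$ such that, for each $k$, the coefficient of $t^k$ in $f^n\circ\varphi$ is bounded over $n\in\mathbf Z$. The bound may depend on $k$. A bounded formal curve for an iterate of $f$ is also one for $f$.

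We say that $f$ has *exponential shrinking* if there are $\epsilon>0$, $B<\infty$ and $0<\theta<1$ such that, for every continuum $A\subset\mathbf C^2$ meeting $J^*$ and every $N\ge0$,
$$\max_{|n|\le N}\operatorname{diam}f^nA\le\epsilon\quad\Longrightarrow\quad\operatorname{diam}A\le B\theta^N.\tag{1.2}$$

**Proposition 1.3.** *If $f$ has exponential shrinking, then it is s-expansive and u-expansive, and it has no bounded formal curve.*

**Proof.** The first two assertions follow by letting $N\to\infty$ in (1.2).

Suppose that $\varphi$ is a bounded formal curve, and let $m$ be the order of $\varphi-\varphi(0)$. Let $L\ge2$ be a Lipschitz constant for $f$ and $f^{-1}$ on a ball containing the closed $1$-neighborhood of $K$. Set $a=\log(1/\theta)/\log L$, and fix $k\ge m$ with $ka>m$.

Let $\varphi_n$ be the polynomial obtained from $f^n\circ\varphi$ by discarding the terms of degree greater than $k$. The coefficients of $\varphi_n$ are bounded in $n$. Further, $f^{\pm1}\circ\varphi_n-\varphi_{n\pm1}$ has bounded degree and coefficients, and is divisible by $t^{k+1}$. So there is $M$ such that for all $n$ and $|t|\le1$,
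$$|\varphi_n(t)-\varphi_n(0)|\le M|t|,\qquad |f^{\pm1}(\varphi_n(t))-\varphi_{n\pm1}(t)|\le M|t|^{k+1}.$$

For small $\tau>0$, let $N$ be the largest integer with $L^N\tau^k\le1$. Induction on $|n|$ gives, for $|t|\le\tau$ and $|n|\le N$,
$$|f^n(\varphi_0(t))-\varphi_n(t)|\le M\tau^{k+1}(L^{|n|}-1)\le M\tau.$$
The constant $L$ applies at each step, because all the points involved are within $2M\tau\le1$ of $K$.

The continuum $A=\varphi_0(\{|t|\le\tau\})$ therefore satisfies $\operatorname{diam}f^nA\le4M\tau\le\epsilon$ for $|n|\le N$. By (1.2), $\operatorname{diam}A\le B\theta^{-1}\tau^{ka}$. On the other hand $\operatorname{diam}A\ge c\tau^m$ for some $c>0$. This is a contradiction as $\tau\to0$. ∎

## §2. Continua of Graphs

Let $(f_\lambda)$ be a holomorphic family of compositions of generalized Hénon maps of degree $d$, parametrized by the unit disk $\Delta$. The functions $G^\pm(\lambda,z)$ are continuous on $\Delta\times\mathbf C^2$, and pluriharmonic where they are positive. The function $G=\max(G^+,G^-)$ tends to infinity with $|z|$, locally uniformly in $\lambda$ (see [BS1]).

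We refer to a holomorphic map $\gamma:\Delta\to\mathbf C^2$ as a *graph*. The space $\mathcal O$ of graphs carries the topology of locally uniform convergence, given by the metric
$$\rho(\gamma,\gamma')=\sum_{k\ge1}2^{-k}\min\Big(1,\max_{|\lambda|\le1-2^{-k}}|\gamma(\lambda)-\gamma'(\lambda)|\Big).$$
The formula $(F\gamma)(\lambda)=f_\lambda(\gamma(\lambda))$ defines a homeomorphism $F$ of $\mathcal O$. By Montel's Theorem, the invariant set
$$\mathcal K=\{\gamma\in\mathcal O:\gamma(\lambda)\in K_\lambda\text{ for all }\lambda\}$$
is compact. For $\Gamma\subset\mathcal O$ we write $\Gamma(\lambda)=\{\gamma(\lambda):\gamma\in\Gamma\}$.

From now on the family is *weakly stable* in the sense of [DL] and [BD, §2.1]: every periodic point keeps its type (attracting, saddle, indifferent or repelling). We keep the standing convention of those papers that the family is *substantial*. This holds for every dissipative family, and otherwise it excludes certain persistent relations between the two multipliers of a cycle. We use only the following three consequences, which are proved in [DL] and collected in [BD, §2.1, Theorem 2.1 and Proposition 2.2].

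**(W1)** Each saddle point of each $f_\lambda$ lies on a graph of saddle points. The closure $\mathcal G\subset\mathcal K$ of these *saddle graphs* is $F$-invariant, and $\mathcal G(\lambda)=J^*_\lambda$ for all $\lambda$.

**(W2)** Each saddle or homoclinic point of each $f_\lambda$ lies on exactly one graph of $\mathcal G$. The graph through a homoclinic point of a saddle consists of homoclinic points of the continuation of that saddle. We call it a *homoclinic graph*.

Fix a saddle graph $p$. Passing to an iterate does not change $\mathcal K$ or $\mathcal G$, so we may suppose that $Fp=p$. There are uniformizations $\psi_\lambda:\mathbf C\to W^s(p(\lambda))$, holomorphic in $(\lambda,\xi)$, such that
$$f_\lambda(\psi_\lambda(\xi))=\psi_\lambda(\kappa(\lambda)\xi),\qquad0<|\kappa(\lambda)|<1.\tag{2.1}$$

**(W3)** There is a holomorphic motion $h_\lambda$ of $\mathbf C$, with $h_0=\mathrm{id}$, such that the graphs
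$$\sigma_\zeta(\lambda)=\psi_\lambda(h_\lambda(\zeta)),\qquad\zeta\in\mathbf C,$$
include all homoclinic graphs of $p$. For each $\zeta$, the point $\sigma_\zeta(\lambda)$ belongs to $K^-_\lambda$ either for all $\lambda$ or for none. The corresponding statement holds for unstable manifolds.

By the one-dimensional $\lambda$-lemma [MSS], the map $(\lambda,\zeta)\mapsto(\lambda,h_\lambda(\zeta))$ is a homeomorphism of $\Delta\times\mathbf C$. Along $\sigma_\zeta$ the function $G^+$ vanishes, and $G^-$ is either zero or positive and harmonic. As in [BD, Lemma 2.3], Harnack's inequality gives for each $r<1$ a constant $C_r$ such that
$$G(\lambda,\sigma_\zeta(\lambda))\le C_r\,G(\lambda',\sigma_\zeta(\lambda'))\qquad\text{for }|\lambda|,|\lambda'|\le r,\ \zeta\in\mathbf C.\tag{2.2}$$

The family is *$J^*$-stable* if distinct graphs of $\mathcal G$ are disjoint. In that case evaluation at $\lambda$ is a continuous bijection from the compact set $\mathcal G$ to $J^*_\lambda$. Thus $\gamma(0)\mapsto\gamma(\lambda)$ is a holomorphic motion by homeomorphisms conjugating $f_0|_{J_0^*}$ to $f_\lambda|_{J_\lambda^*}$.

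**Lemma 2.1.** *The homoclinic graphs of $p$ are dense in $\mathcal G$.*

**Proof.** Given a saddle graph $q$, choose homoclinic graphs $z_j$ with $z_j(0)\to q(0)$. By (W2), every limit of the sequence $z_j$ equals $q$. The saddle graphs are dense by definition. ∎

We say that a sequence of nonempty compact sets $X_j\subset\mathcal O$ *approaches* $\mathcal K$ if $\sup_{\gamma\in X_j}G(\lambda,\gamma(\lambda))\to0$ locally uniformly in $\lambda$.

**Lemma 2.2.** *If $X_j$ approaches $\mathcal K$, then a subsequence converges in the Hausdorff metric to a compact subset of $\mathcal K$.*

**Proof.** Any sequence of graphs taken from sets $X_j$ with $j\to\infty$ is locally bounded, and its limits belong to $\mathcal K$. Since each $X_j$ is compact, the closure of $\bigcup X_j$ is compact. The Lemma follows. ∎

A *stable path* is a path $t\mapsto\gamma_t\in\mathcal O$, $0\le t\le1$, such that $\gamma_0$ is a homoclinic graph of $p$ and
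$$\gamma_t(\lambda)=\psi_\lambda(\xi(\lambda,t)),\tag{2.3}$$
where $\xi$ is continuous on $\Delta\times[0,1]$ and holomorphic in $\lambda$. We use the same letter for a path and its image. By (2.1), $F$ and $F^{-1}$ take stable paths to stable paths, and $F^nP\to\{p\}$ as $n\to+\infty$ for each stable path $P$.

We let $\mathfrak C$ be the collection of compact sets $\Gamma\subset\mathcal K$, with more than one element, which are Hausdorff limits of stable paths. These sets are connected.

**Lemma 2.3.**

1. *$\mathfrak C$ is invariant under $F^{\pm1}$. A Hausdorff limit of members of $\mathfrak C$ is either a single graph or a member of $\mathfrak C$.*
2. *Each $\Gamma\in\mathfrak C$ contains members of $\mathfrak C$ of arbitrarily small diameter.*
3. *If $\Gamma\in\mathfrak C$, then $\Gamma(\lambda)$ is either a point or a stable limit continuum of $p(\lambda)$. The parameters at which it is a point have no accumulation point in $\Delta$.*

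**Proof.** Statement (1) follows from the continuity of $F^{\pm1}$ and a diagonal argument.

For (2), let $P_j\to\Gamma$ and $0<\eta<\operatorname{diam}\Gamma$. For large $j$ we may stop $P_j$ when it first reaches distance $\eta/2$ from its initial graph. By Lemma 2.2, a subsequence of the stopped paths converges. The limit lies in $\Gamma$ and has diameter between $\eta/2$ and $\eta$.

For (3), note that $P_j(\lambda)$ is a stable arc which converges to $\Gamma(\lambda)$. Two distinct graphs of $\Gamma$ can agree only on a set with no accumulation point in $\Delta$. ∎

We consider the following condition on the family and the saddle $p$:
$$\text{There is }\epsilon>0\text{ such that }\ \sup_{n\in\mathbf Z}\operatorname{diam}F^n\Gamma>\epsilon\ \text{ for all }\Gamma\in\mathfrak C.\tag{$\dagger$}$$
Since $\mathcal K$ is compact, $(\dagger)$ does not depend on the metric chosen. In particular, it is unchanged if we reparametrize the family by an automorphism of $\Delta$.

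## §3. Propagation of a Crossing

A saddle graph other than $p$ never meets the stable manifold of $p$. The next lemma, a form of the Hartogs phenomenon, shows that if the two come close at one parameter, then they stay close along a path which leaves any given compact subset of $\Delta\times\mathbf C$.

**Lemma 3.1.** *Let $\Psi:\Delta\times\mathbf C\to\mathbf C^2-\{0\}$ be holomorphic, let $a\in\Delta\times\mathbf C$, and set $\delta=|\Psi(a)|$. Then the component $U$ of $\{|\Psi|<2\delta\}$ containing $a$ is not relatively compact in $\Delta\times\mathbf C$.*

**Proof.** After a unitary change of coordinates in the target, $\Psi=(\Psi_1,\Psi_2)$ satisfies $\Psi(a)=(\delta,0)$. The analytic set $Z=U\cap\{\Psi_2=0\}$ contains $a$, and all its irreducible components have positive dimension. On $Z$ the function $1/\Psi_1$ is holomorphic and has modulus $1/|\Psi|$.

Suppose that $U$ is relatively compact. Since $|\Psi|=2\delta$ on $\partial U$, the set $Z\cap\{|\Psi|\le\delta\}$ is compact. Thus $|1/\Psi_1|$ attains its maximum over $Z$ at a point of this set. It is then constant on an irreducible component through that point. This component is a compact analytic subset of $\mathbf C^2$ of positive dimension, which is impossible. ∎

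The path may leave in the direction of the parameter or in the direction of the leaf. The next two lemmas deal with the second possibility.

**Lemma 3.2.** *There is $\epsilon_0>0$ with the following property. If a stable path $P$, written as in (2.3), satisfies $|\xi(0,1)|\ge2|\xi(0,0)|+1$, then $\operatorname{diam}F^nP\ge\epsilon_0$ for some $n\ge0$.*

**Proof.** Set $\kappa=\kappa(0)$, and choose $n\ge0$ such that $|\kappa|<|\kappa^n\xi(0,1)|\le1$. The points $\kappa^n\xi(0,0)$ and $\kappa^n\xi(0,1)$ lie in the closed unit disk and are at least $|\kappa|/2$ apart. Since $\psi_0$ is injective, the distance between their images has a positive lower bound independent of $P$. These images are $(F^n\gamma_0)(0)$ and $(F^n\gamma_1)(0)$. Finally, $\rho(\gamma,\gamma')\ge\min(1,|\gamma(0)-\gamma'(0)|)$. ∎

The stopping argument in the next proof is of a kind familiar from the theory of expansive homeomorphisms (see [M], [K]).

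**Lemma 3.3.** *Suppose that $(\dagger)$ holds. If stable paths $P_j$ converge to a single graph $\alpha\in\mathcal K$, then $\sup_{n\ge0}\operatorname{diam}F^nP_j\to0$.*

**Proof.** Otherwise we may pass to a subsequence and find $0<\eta\le\epsilon$ such that the supremum is at least $\eta$ for every $j$. Here $\epsilon$ is the constant of $(\dagger)$. Set
$$m_j(t)=\sup_{n\ge0}\operatorname{diam}F^n\big(P_j|_{[0,t]}\big).$$
For fixed $j$ we have $\operatorname{diam}F^nP_j\to0$ as $n\to+\infty$. Thus $m_j$ is continuous, and the supremum defining it is attained. Since $m_j(0)=0$, there is $t_j$ with $m_j(t_j)=\eta$. Choose $n_j\ge0$ so that the stable path
$$Q_j=F^{n_j}\big(P_j|_{[0,t_j]}\big)$$
has diameter $\eta$.

For each fixed $n$, $F^nP_j$ converges to the single graph $F^n\alpha$. Hence $n_j\to\infty$. On stable paths $G=G^-$, and $G^-$ decreases under forward iteration, so $Q_j$ approaches $\mathcal K$. By Lemma 2.2, a subsequence converges to some $\Gamma\in\mathfrak C$ of diameter $\eta$.

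For every $k\in\mathbf Z$ we have $n_j+k\ge0$ when $j$ is large, and then $\operatorname{diam}F^kQ_j\le\eta$. It follows that $\operatorname{diam}F^k\Gamma\le\epsilon$ for all $k\in\mathbf Z$, which contradicts $(\dagger)$. ∎

**Proposition 3.4.** *Suppose that $(\dagger)$ holds, and that $\alpha,\beta\in\mathcal G$ are distinct graphs with $\alpha(0)=\beta(0)$. Then for every sufficiently small $r>0$ there is $\Gamma_r\in\mathfrak C$ such that each graph of $\Gamma_r$ meets $\beta$ over some point of $\{|\lambda|\le r\}$.*

**Proof.** Take $r$ small enough that $\alpha(\lambda)\ne\beta(\lambda)$ for $|\lambda|=r$. Choose homoclinic graphs $\sigma_{\zeta_j}\to\alpha$, using Lemma 2.1, and saddle graphs $q_j\to\beta$.

By (W2), $\beta$ is not a saddle graph, so we may suppose $q_j\ne p$. By (W2) again, $q_j(\lambda)$ is a periodic point different from $p(\lambda)$ for every $\lambda$. It therefore lies outside $W^s(p(\lambda))$. Thus
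$$\Psi_j(\lambda,\xi)=\psi_\lambda(\xi)-q_j(\lambda)$$
has no zeros, while $\delta_j=|\Psi_j(0,\zeta_j)|\to0$.

By Lemma 3.1, the set $\{|\Psi_j|<2\delta_j\}$ contains a path which starts at $(0,\zeta_j)$ and leaves the compact set
$$\{(\lambda,h_\lambda(\zeta)):|\lambda|\le r,\ |\zeta|\le2|\zeta_j|+1\}.$$
We stop the path when it first reaches the boundary of this set, and write it as $(\lambda_j(t),h_{\lambda_j(t)}(\omega_j(t)))$, $0\le t\le1$. Then $\omega_j(0)=\zeta_j$, and
$$|\lambda_j(t)|\le r,\qquad\big|\sigma_{\omega_j(t)}(\lambda_j(t))-q_j(\lambda_j(t))\big|<2\delta_j\qquad\text{for all }t.\tag{3.1}$$
At the endpoint we have
$$|\lambda_j(1)|=r\qquad\text{or}\qquad|\omega_j(1)|=2|\omega_j(0)|+1.\tag{3.2}$$

Let $P_j$ be the stable path $t\mapsto\sigma_{\omega_j(t)}$. The function $G$ vanishes along $q_j$, and it is uniformly continuous near the compact set $\{(\lambda,z):|\lambda|\le r,\ z\in K_\lambda\}$. So (3.1) gives
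$$\sup_t\,G\big(\lambda_j(t),\sigma_{\omega_j(t)}(\lambda_j(t))\big)\to0.$$
By (2.2), $P_j$ approaches $\mathcal K$. Passing to a subsequence, $P_j$ converges to a compact set $\Gamma_r\subset\mathcal K$ containing $\alpha$. Each graph of $\Gamma_r$ is a limit of graphs $\sigma_{\omega_j(t_j)}$. By (3.1), it meets $\beta$ over any accumulation point of the sequence $\lambda_j(t_j)$.

It remains to show that $\Gamma_r\ne\{\alpha\}$. Suppose that equality holds. If the first alternative of (3.2) occurs for infinitely many $j$, then by (3.1) $\alpha$ meets $\beta$ over the circle $|\lambda|=r$, contrary to the choice of $r$. So the second alternative holds for all large $j$. By Lemma 3.2, $\sup_{n\ge0}\operatorname{diam}F^nP_j\ge\epsilon_0$, and this contradicts Lemma 3.3. ∎

## §4. Graphs through a Common Point

In this Section, $\Gamma\subset\mathcal K$ is a compact set such that $\Gamma(\lambda_1)$ is a single point $x$ for some $\lambda_1\in\Delta$. Condition $(\dagger)$ is not assumed.

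We write $s=\lambda-\lambda_1$ and $w=z-x$, and we let $R=\mathbf C[[s,w_1,w_2]]$, with maximal ideal $\mathfrak m$. Each $\gamma\in\Gamma$ gives a surjective homomorphism
$$e_\gamma:R\to\mathbf C[[s]],\qquad e_\gamma(H)=H\big(s,\gamma(\lambda_1+s)-x\big).$$
Let $T_kH(\gamma)\in\mathbf C^k$ be the vector of the first $k$ coefficients of $e_\gamma(H)$. This is a continuous function of $\gamma$, so we have a linear map
$$T_k:R\to C(\Gamma,\mathbf C^k).$$
Its kernel $I_k$ is an ideal containing $\mathfrak m^k$. Thus the range of $T_k$ is finite dimensional. We give it the supremum norm.

Let $H_{n,1},H_{n,2}\in R$ be the Taylor series at $(\lambda_1,x)$ of the two components of $f^n_\lambda(z)$. The series $e_\gamma(H_{n,i})$ are the Taylor series of the components of $F^n\gamma\in\mathcal K$. The Cauchy estimates give
$$\sup_{n\in\mathbf Z}\|T_kH_{n,i}\|<\infty\qquad\text{for each }k\text{ and }i=1,2.\tag{4.1}$$

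**Proposition 4.1.** *The maps $F^n:\Gamma\to\mathcal K$, $n\in\mathbf Z$, are uniformly equicontinuous.*

**Proof.** Let $\eta>0$. The space $\mathcal K$ is compact, and a graph is determined by its Taylor series at $\lambda_1$. Hence there are $k$ and $\eta'>0$ such that two graphs of $\mathcal K$ are within distance $\eta$ whenever their first $k$ coefficients are within $\eta'$.

By (4.1), the functions $T_kH_{n,i}$ form a bounded subset of a finite dimensional space of continuous functions on the compact set $\Gamma$. They are therefore uniformly equicontinuous. So if $\gamma,\gamma'\in\Gamma$ are sufficiently close, the first $k$ coefficients of $F^n\gamma$ and $F^n\gamma'$ are within $\eta'$ for every $n$. ∎

We will use Chevalley's Lemma [C]: *if $I_k$ is a decreasing sequence of ideals in a complete Noetherian local ring $(R,\mathfrak m)$, and $I=\bigcap I_k$, then for each $j$ there is $k$ with $I_k\subset I+\mathfrak m^j$.*

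**Proposition 4.2.** *If $\Gamma$ is infinite and $x\in J^*_{\lambda_1}$, then $f_{\lambda_1}$ has a bounded formal curve through $x$.*

**Proof.** Set $I=\bigcap_kI_k=\bigcap_{\gamma\in\Gamma}\ker e_\gamma$. Each $\ker e_\gamma$ is a prime ideal which is not maximal. It contains the components of $w-(\gamma(\lambda_1+s)-x)$, so distinct graphs give distinct primes. If $R/I$ had Krull dimension at most one, all these primes would be minimal over $I$. A Noetherian ring has only finitely many minimal primes, so $\dim R/I\ge2$.

It follows that $\dim R/(I+(s))\ge1$. Choose a prime $\mathfrak q\supset I+(s)$ with $\dim R/\mathfrak q=1$. The normalization of the complete local domain $R/\mathfrak q$ is isomorphic to $\mathbf C[[t]]$. We obtain a local homomorphism of $\mathbf C$-algebras $\chi:R\to\mathbf C[[t]]$ with kernel $\mathfrak q$. It has the form
$$\chi(H)=H(0,\varphi(t)-x),$$
where $\varphi\in\mathbf C[[t]]^2$ and $\varphi(0)=x$. Since $\mathfrak q\ne\mathfrak m$, the curve $\varphi$ is nonconstant.

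Given $j$, choose $k$ with $I_k\subset I+\mathfrak m^j$. The linear map $H\mapsto\chi(H)\bmod t^j$ vanishes on $I_k$, so it factors through the finite dimensional range of $T_k$. By (4.1), it is bounded on the series $H_{n,i}$. The series $\chi(H_{n,i})$ are the components of $f^n_{\lambda_1}\circ\varphi$, so the first $j$ coefficients of this curve are bounded in $n$. ∎

## §5. Stability

**Theorem 5.1.** *If a weakly stable family satisfies $(\dagger)$ for some saddle, then it is $J^*$-stable.*

**Proof.** Suppose that two distinct graphs $\alpha,\beta\in\mathcal G$ meet. After an automorphism of $\Delta$, we may assume that they meet over $0$. Let $\Gamma_r$ be given by Proposition 3.4. By $(\dagger)$ there is $n_r\in\mathbf Z$ such that
$$\operatorname{diam}F^{n_r}\Gamma_r>\epsilon.$$
Each graph of $F^{n_r}\Gamma_r$ meets $F^{n_r}\beta$ over a point of $\{|\lambda|\le r\}$.

Since $\mathcal K$ is compact, there is a sequence $r\to0$ along which $F^{n_r}\Gamma_r\to\Gamma$ and $F^{n_r}\beta\to\hat\beta$. We have $\operatorname{diam}\Gamma\ge\epsilon$, so $\Gamma\in\mathfrak C$ by Lemma 2.3(1). The meeting parameters tend to $0$ and the graphs converge locally uniformly, so $\Gamma(0)=\{\hat\beta(0)\}$.

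By Proposition 4.1, the iterates of $F$ are uniformly equicontinuous on $\Gamma$. By Lemma 2.3(2), there is therefore a member $\Gamma'\subset\Gamma$ of $\mathfrak C$ with $\operatorname{diam}F^n\Gamma'\le\epsilon$ for all $n\in\mathbf Z$. This contradicts $(\dagger)$. ∎

**Theorem 5.2.** *Let $(f_\lambda)_{\lambda\in\Delta}$ be weakly stable but not $J^*$-stable. Then there is a countable set $E\subset\Delta$ such that:*

1. *for $\lambda\notin E$, the map $f_\lambda$ is neither s-expansive nor u-expansive;*
2. *for $\lambda\in E$, the map $f_\lambda$ has a bounded formal curve.*

*Further, $f_\lambda$ has both a stable and an unstable limit continuum for every $\lambda$ outside a set with no accumulation point in $\Delta$.*

**Proof.** By Theorem 5.1, $(\dagger)$ fails for every saddle graph $p$. So for each $p$ and each $k\ge1$ there is $\Gamma^s_{p,k}$ in the corresponding collection $\mathfrak C$ with
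$$\sup_{n\in\mathbf Z}\operatorname{diam}F^n\Gamma^s_{p,k}\le1/k.\tag{5.1}$$
We first obtain this for an iterate which fixes $p$, and then for $F$ itself by uniform continuity on $\mathcal K$. The same argument for the family $(f_\lambda^{-1})$ gives sets $\Gamma^u_{p,k}$.

Let $E$ be the set of parameters $\lambda$ at which one of the sets $\Gamma^{s}_{p,k}(\lambda)$ or $\Gamma^{u}_{p,k}(\lambda)$ is a point. There are countably many saddle graphs, so $E$ is countable by Lemma 2.3(3).

Suppose $\lambda\notin E$. Every saddle of $f_\lambda$ has the form $p(\lambda)$, and the sets $\Gamma^s_{p,k}(\lambda)$ are stable limit continua of $p(\lambda)$. Evaluation at $\lambda$ is uniformly continuous on $\mathcal K$, so (5.1) gives
$$\sup_{n\in\mathbf Z}\operatorname{diam}f_\lambda^n\big(\Gamma^s_{p,k}(\lambda)\big)\to0\qquad\text{as }k\to\infty.$$
Thus $f_\lambda$ is not s-expansive. In the same way it is not u-expansive.

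Suppose $\lambda\in E$. Then one of our sets $\Gamma$ satisfies $\Gamma(\lambda)=\{x\}$. This set is infinite, because it is connected and has more than one element. It contains a limit of homoclinic graphs, so $x\in J_\lambda^*$. Proposition 4.2 gives (2).

The last assertion follows by applying Lemma 2.3(3) to $\Gamma^s_{p,1}$ and $\Gamma^u_{p,1}$ for one choice of $p$. ∎

**Theorem 5.3.** *A weakly stable family $(f_\lambda)_{\lambda\in\Delta}$ is $J^*$-stable if any one of the following holds.*

1. *Some $f_\lambda$ has exponential shrinking.*
2. *The set of $\lambda$ for which $J_\lambda$ is totally disconnected has an accumulation point in $\Delta$.*
3. *For uncountably many $\lambda$, the map $f_\lambda|_{J_\lambda}$ is continuum-wise expansive, or more generally $f_\lambda$ is s-expansive or u-expansive.*
4. *Some $f_\lambda$ is s-expansive or u-expansive and has no bounded formal curve.*

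*In each case $J^*_\lambda$ moves holomorphically, and the restrictions $f_\lambda|_{J^*_\lambda}$ are topologically conjugate for all $\lambda\in\Delta$.*

**Proof.** Suppose that the family is not $J^*$-stable. A map as in (4) would satisfy neither alternative of Theorem 5.2, so (4) fails. By Proposition 1.3, (1) implies (4), so (1) fails too. Condition (3) fails by Proposition 1.1 and the countability of $E$.

Finally, outside a set of parameters with no accumulation point, $f_\lambda$ has both a stable and an unstable limit continuum. By Proposition 1.1, one of them lies in $J_\lambda$, which is therefore not totally disconnected. Thus (2) fails. ∎
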